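\documentclass[number]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand\PG{\mathrm{PG}}
\newcommand\GF{\mathrm{GF}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\tr{\mathrm{tr}}
\newcommand\ex{\mathrm{ex}}
\newcommand\cinf{\underline{c}}
\newcommand\csup{\overline{c}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Triangle-free graphs from Denniston maximal arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{frontmatter}

\begin{abstract}
In 1996 F\"uredi showed that the largest $K_{2,t+1}$-free graphs on $n$ vertices have $(\frac12+o(1))\sqrt{t}\,n^{3/2}$ edges. In 2014 Allen, Keevash, Sudakov and Verstra\"ete proved that also forbidding an odd cycle of length at least five divides this number by $\sqrt2$, while for the triangle the factor remained undetermined. We will construct triangle-free graphs from conics on a common nucleus in $\PG(2,q)$, $q$ an even square. They show that the factor for the triangle is $1+O(t^{-1/4})$, and so determine the Tur\'an number of $\{K_3,K_{2,t+1}\}$ asymptotically as $t\to\infty$.
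\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

The \emph{Tur\'an number} $\ex(n,\mathcal{H})$ of a family $\mathcal{H}$ of graphs is the largest number of edges in a graph on $n$ vertices that has no subgraph isomorphic to a member of $\mathcal{H}$. A graph is $K_{2,t+1}$-free precisely when any two distinct vertices have at most $t$ common neighbours. If such a graph has $n$ vertices and average degree $D$, then counting paths of length two gives $D(D-1)\leq t(n-1)$. This is the bound of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, which we will use in the form
\begin{equation}\label{kst}
\ex(n,K_{2,t+1})\leq \tfrac12\sqrt{t}\,n^{3/2}+\tfrac{n}{4}.
\end{equation}
F\"uredi \cite{Fur} proved that the leading term is correct for every fixed $t$. For bipartite graphs the correct leading term is smaller by a factor $\sqrt2$, see \cite{Mors,Fur}.

Erd\H{o}s and Simonovits \cite{ES} studied what happens when odd cycles are forbidden as well, and showed for $t=1$ that forbidding the $5$-cycle already forces the bipartite asymptotics. Allen, Keevash, Sudakov and Verstra\"ete extended this to every $t$ and every odd cycle except the triangle.

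\begin{theorem}[\cite{AKSV}]\label{longodd}
Let $t\geq1$ and an odd integer $k\geq5$ be fixed. Then
\[
\ex(n,\{C_k,K_{2,t+1}\})=\Big(\frac{1}{\sqrt2}+o(1)\Big)\,\tfrac12\sqrt{t}\,n^{3/2}.
\]
\end{theorem}

This paper is about the remaining case. Put
\[
\cinf(t)=\liminf_{n\to\infty}\frac{\ex(n,\{K_3,K_{2,t+1}\})}{\frac12\sqrt{t}\,n^{3/2}},\qquad
\csup(t)=\limsup_{n\to\infty}\frac{\ex(n,\{K_3,K_{2,t+1}\})}{\frac12\sqrt{t}\,n^{3/2}}.
\]
By the above, $1/\sqrt2\leq\cinf(t)\leq\csup(t)\leq1$. The same authors found that the lower value is not always the truth. They joined copies of an affine plane of odd order by means of parabolas, and obtained the following bound.

\begin{theorem}[\cite{AKSV}]\label{aksv}
If $t$ is even, then $\displaystyle \csup(t)^2\geq\frac12+\frac{2}{t(t+4)}$.
\end{theorem}

This is the best earlier bound that we are aware of. It falls back to the bipartite value as $t$ grows, so for large $t$ it leaves essentially the whole interval from $1/\sqrt2$ to $1$ open. The loss has a simple cause. Each copy of the plane contributes $0$ or $2$ common neighbours to two vertices in other copies. The average contribution is $1$, but the value of $t$ has to allow for the case in which all contributions are $2$.

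In characteristic $2$ the theory of maximal arcs offers a remedy. A \emph{maximal arc of degree $d$} in $\PG(2,q)$ is a non-empty set of points that meets each line in $0$ or $d$ points. Denniston \cite{Den} and Mathon \cite{Mat} obtained such sets, for $q$ even, as unions of $d-1$ conics together with their common nucleus. A line therefore never meets much more than half of these conics, although it may miss all of them. De Clerck, De Winter and Maes \cite{DDM} studied these arcs by turning the disjointness of two conics into a trace condition that is \emph{linear} over $\GF(2)$, so that a whole family of conditions is governed by subspaces of $\GF(q)$.

We will apply this idea to the Tur\'an problem. In Section \ref{pencil} we define graphs for which the contributions of all copies of the plane are the values of a single linear function. Either about half of the copies contribute or none does, and for adjacent vertices none does. In Section \ref{denn} we take the neighbourhoods to be Denniston arcs. Section \ref{general} contains our main result, Theorem \ref{main}, which states that
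\[
\ex(n,\{K_3,K_{2,t+1}\})\geq(1-31\,t^{-1/4})\,\tfrac12\sqrt{t}\,n^{3/2}
\]
for all $t$ and all $n\geq2^{40}t^{7/2}$. Hence $\cinf(t)$ and $\csup(t)$ tend to $1$. In contrast with all other odd cycles, the triangle can be forbidden at asymptotically no cost when $t$ is large. We do not determine $\cinf(t)$ or $\csup(t)$ for any fixed $t$.

Before starting, we list what our results mean for small $t$.

\subsubsection*{Small values of $t$}
\begin{enumerate}
\item The case $t=1$ concerns graphs of girth at least five. Erd\H{o}s \cite{Erd} conjectured that $\csup(1)=1/\sqrt2$, and the opposite is conjectured in \cite{AKSV}; see also \cite{MY}. We make no contribution to this case.
\item For $2\leq t\leq7$ we claim no improvement. For $t=4$ our construction gives $\csup(4)\geq3/4$, which equals the bound of Theorem \ref{aksv}.
\item For every $t\geq8$ we improve on the bounds above (Corollary \ref{all8}). This includes the odd values of $t$, to which Theorem \ref{aksv} does not apply. For instance, the bound for $\csup(8)$ rises from $0.721\ldots$ to $0.875$, and the bound for $\csup(16)$ from $0.711\ldots$ to $0.9375$.
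\end{enumerate}

\section{Graphs from a pencil of conics}\label{pencil}

Throughout, $q$ is a power of $4$ and $\Tr$ is the absolute trace of $\GF(q)$. Note that $\Tr$ vanishes on the subfield $\GF(\sqrt q)$. Fix $\delta\in\GF(q)$ with $\Tr(\delta)=1$. For $x=(x_1,x_2)$ and $y=(y_1,y_2)$ in $\GF(q)^2$ let
\[
N(x)=x_1^2+x_1x_2+\delta x_2^2,\qquad B(x,y)=x_1y_2+x_2y_1 .
\]
Then $N(x+y)=N(x)+N(y)+B(x,y)$, and $N(x)=0$ only for $x=0$. For $\lambda\in\GF(q)$ put
\[
F_\lambda=\{x\in\GF(q)^2: N(x)=\lambda\}.
\]
We have $F_0=\{0\}$. If $\lambda\neq0$, then $F_\lambda$ is a conic with nucleus $0$. It has one point on each line through $0$, hence $q+1$ points in all.

The next lemma is the standard computation behind Denniston's construction. We include the proof.

\begin{lemma}\label{meet}
Let $v\in\GF(q)^2\setminus\{0\}$ and $\lambda,\mu\in\GF(q)$. Put $\nu=N(v)$ and $\Delta=\lambda+\mu+\nu$. Then
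\[
|F_\lambda\cap(v+F_\mu)|=
\begin{cases}
1&\text{if }\Delta=0,\\
2&\text{if }\Delta\neq0\text{ and }\Tr(\lambda\nu/\Delta^2)=1,\\
0&\text{if }\Delta\neq0\text{ and }\Tr(\lambda\nu/\Delta^2)=0.
\end{cases}
\]
\end{lemma}
\begin{proof}
A point $w$ lies in the intersection if and only if $N(w)=\lambda$ and $B(w,v)=\Delta$. If $\Delta=0$, this means that $w=sv$ with $s^2\nu=\lambda$, and there is exactly one such $s$.

Let $\Delta\neq0$ and choose $w_0$ with $B(w_0,v)=\Delta$. The points of the intersection are the points $w_0+sv$ with
\[
\nu s^2+\Delta s+N(w_0)+\lambda=0 .
\]
This equation has two roots if $\Tr\big(\nu(N(w_0)+\lambda)/\Delta^2\big)=0$, and none otherwise. The vectors $w_0$ and $v$ are independent, so $N(w_0+sv)$ is never zero. Thus there is no root when $\lambda$ is replaced by $0$, which shows that $\Tr(\nu N(w_0)/\Delta^2)=1$. The result follows.
\end{proof}

As long as $\lambda+\mu$ is kept fixed, the trace condition is linear in $\lambda$. The graphs below are designed to keep it fixed.

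Let $A$ be an additive subgroup of $\GF(\sqrt q)$. A pair $(P,E)$ of non-empty subsets of $A$ will be called \emph{admissible} if
\begin{enumerate}
\item[(i)] $e_1+e_2+e_3\neq0$ for all $e_1,e_2,e_3\in E$, not necessarily distinct;
\item[(ii)] the $|P||E|$ sums $a+e$, with $a\in P$ and $e\in E$, are all different.
\end{enumerate}
Given an admissible pair, let $\Gamma(P,E)$ be the graph with vertex set $\GF(q)^2\times P$ in which
\[
(x,a)\sim(y,b)\quad\Longleftrightarrow\quad N(x+y)+a+b\in E .
\]
There are no loops, because (i) implies $0\notin E$. By a \emph{hyperplane} of $A$ we mean either coset of a subgroup of index $2$. We write $\eta(P)$ for the largest number of elements of $P$ in a hyperplane of $A$. Clearly $|P|\leq2\eta(P)$.

\begin{lemma}\label{degree}
Every vertex of $\Gamma(P,E)$ has degree at least $|P||E|(q+1)-q$.
\end{lemma}
\begin{proof}
The neighbourhood of $(x,a)$ is the disjoint union of the sets $(x+F_{a+b+e})\times\{b\}$, with $b\in P$ and $e\in E$. By (ii) at most one pair $(b,e)$ satisfies $a+b+e=0$. That pair contributes one neighbour, and every other pair contributes $q+1$.
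\end{proof}

The subfield is needed only in the following lemma. A similar vanishing of traces was used by Mattheus, Pavese and Storme \cite{MPS} to find Denniston arcs that are independent sets in polarity graphs.

\begin{lemma}\label{triangle}
The graph $\Gamma(P,E)$ contains no triangle.
\end{lemma}
\begin{proof}
Suppose that $(x,a)$, $(y,b)$ and $(z,c)$ are pairwise adjacent. Put $v=x+y$ and $w=x+z$. There are $e_1,e_2,e_3\in E$ such that
\begin{align*}
\nu&:=N(v)=a+b+e_1,\\
\lambda&:=N(w)=a+c+e_2,\\
\mu&:=N(w+v)=b+c+e_3 .
\end{align*}
Hence $\Delta=\lambda+\mu+\nu=e_1+e_2+e_3$, which is non-zero by (i). As $\Delta=B(w,v)$, we have $v\neq0$. The point $w$ lies in $F_\lambda\cap(v+F_\mu)$, so Lemma \ref{meet} gives $\Tr(\lambda\nu/\Delta^2)=1$. But $\lambda$, $\nu$ and $\Delta$ belong to $\GF(\sqrt q)$, where the trace vanishes. This is a contradiction.
\end{proof}

\begin{lemma}\label{codegree}
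Two distinct vertices of $\Gamma(P,E)$ have at most $2|E|^2\eta(P)$ common neighbours.
\end{lemma}
\begin{proof}
Let $(x,a)$ and $(x',a')$ be the two vertices. A common neighbour $(y,b)$ determines elements $e,e'\in E$ with
\begin{equation}\label{common}
N(x+y)=a+b+e,\qquad N(x'+y)=a'+b+e' .
\end{equation}
If $x=x'$, this gives $a+e=a'+e'$ with $a\neq a'$, contrary to (ii). In that case there is no common neighbour.

Now let $v=x+x'\neq0$ and $\nu=N(v)$. It suffices to show that, for fixed $e$ and $e'$, the system (\ref{common}) has at most $2\eta(P)$ solutions $(y,b)$. For a given $b$ the solutions correspond to the points $x+y$ of $F_\lambda\cap(v+F_\mu)$, where $\lambda=a+b+e$ and $\mu=a'+b+e'$. The element
\[
\Delta=\lambda+\mu+\nu=a+a'+e+e'+\nu
\]
does not depend on $b$.

If $\Delta=0$, then by Lemma \ref{meet} each $b\in P$ gives one solution, for a total of $|P|\leq2\eta(P)$. If $\Delta\neq0$, consider the additive map
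\[
\varphi:A\to\GF(2),\qquad \varphi(\xi)=\Tr(\xi\nu/\Delta^2).
\]
By Lemma \ref{meet} the number of solutions equals
\begin{equation}\label{count}
2\,\big|\{b\in P:\varphi(a+b+e)=1\}\big| .
\end{equation}
If $\varphi$ is the zero map this number is $0$, since $a+b+e\in A$. Otherwise the condition $\varphi(a+b+e)=1$ confines $b$ to a hyperplane of $A$, and the number is at most $2\eta(P)$.
\end{proof}

\begin{remark}
It matters that $E$ lies in the group $A$ with respect to which $\eta(P)$ is measured. If $e\notin A$, then $\Tr(\xi\nu/\Delta^2)$ could vanish for all $\xi\in A$ and equal $1$ for $\xi=e$. The number (\ref{count}) would then be $2|P|$, and we would suffer the loss described in Section \ref{intro}.
\end{remark}

\section{Denniston graphs}\label{denn}

We first consider the case in which $E$ has a single element. Observe that $(P,\{e\})$ is admissible for every non-empty $P\subseteq A$ and every non-zero $e\in A$. If $P=A$ and $|A|=d$, then the neighbourhood of $(x,a)$ projects bijectively onto $x+\K$, where
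\[
\K=\bigcup_{\lambda\in A}F_\lambda
\]
is a Denniston maximal arc of degree $d$. For this reason we call $\Gamma(A,\{e\})$ a \emph{Denniston graph}.

\begin{theorem}\label{power}
Let $d\geq2$ be a power of $2$ and let $q\geq d^2$ be a power of $4$. There is a triangle-free graph on $dq^2$ vertices, regular of degree $(d-1)q+d$, in which any two distinct vertices have $0$ or $d$ common neighbours. In particular
\[
\csup(d)\geq1-\frac1d .
\]
\end{theorem}
\begin{proof}
Take a subgroup $A$ of order $d$ in $\GF(\sqrt q)$, a non-zero $e\in A$, and the graph $\Gamma(A,\{e\})$. It is triangle-free by Lemma \ref{triangle}, and every degree equals $|\K|=(d-1)(q+1)+1$. Every hyperplane of $A$ has $d/2$ elements, so each case in the proof of Lemma \ref{codegree} yields exactly $0$ or $d$ common neighbours. With $n=dq^2$, the degree exceeds $(d-1)q=(1-1/d)\sqrt{dn}$. Letting $q\to\infty$ gives the last assertion.
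\end{proof}

By deleting a few elements of $A$ we can treat the values of $t$ between two powers of $2$.

\begin{corollary}\label{all8}
If $t\geq8$, then $\displaystyle\csup(t)^2>\frac12+\frac1{2t}$. This exceeds the bound of Theorem \ref{aksv}.
\end{corollary}
\begin{proof}
Suppose that an elementary abelian $2$-group $A$ has a subset $P$ of size $m$ with $2\eta(P)\leq t$. For all large $q$ we can identify $A$ with a subgroup of $\GF(\sqrt q)$. By Lemmas \ref{degree}--\ref{codegree}, the graph $\Gamma(P,\{e\})$ is $\{K_3,K_{2,t+1}\}$-free, has $mq^2$ vertices and has all degrees above $(m-1)q$. Therefore
\[
\csup(t)^2\geq\frac{(m-1)^2}{mt}>\frac{m-2}{t},
\]
and it is enough to find such a set with $m-2\geq(t+1)/2$.

Let $d\geq8$ be the power of $2$ with $d\leq t<2d$. If $t\leq2d-5$, take $P=A$ of order $d$.

If $2d-4\leq t\leq2d-1$, let $A$ have order $2d=2^s$ and basis $b_1,\dots,b_s$. The set $R_0=\{0,b_1,\dots,b_s\}$ is contained in no hyperplane. As the complement of a hyperplane is a hyperplane, $R_0$ meets every hyperplane. We enlarge it to a set $R$ that meets every hyperplane at least twice.
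\begin{itemize}
\item For $s=4$ let $R=R_0\cup\{b_1+b_2+b_3+b_4\}$. Its six elements have sum zero, so every hyperplane contains an even number of them.
\item For $s\geq5$ let $R$ be the union of $R_0$ and its translate by $b_1+b_2+b_3$. These two sets are disjoint, and $|R|=2s+2$.
\end{itemize}
In both cases $|R|\leq d-2$. The set $P=A\setminus R$ now satisfies $2\eta(P)\leq2(d-2)\leq t$ and $m-2\geq d\geq(t+1)/2$.
\end{proof}

\section{Arbitrary $t$ and $n$}\label{general}

The orders of the graphs in Theorem \ref{power} are a factor $16$ apart, so they say little about $\cinf(t)$. To reach every $n$ we let $E$ grow. The number of vertices of $\Gamma(P,E)$ depends on $|P|$ but not on $|E|$, whereas the bound of Lemma \ref{codegree} depends on both. This will allow us to adjust $n$ and $t$ separately.

We need sets $P$ of many different sizes that are split almost evenly by all hyperplanes. The sets in the next lemma are a variant of the small-bias construction of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}.

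\begin{lemma}\label{pair}
Let $r\geq2$ be a power of $2$ with $r^3\leq\sqrt q$, and let $\ell$ and $k$ be integers with $1\leq\ell\leq r$ and $1\leq k\leq r/2$. Then some subgroup $A$ of $\GF(\sqrt q)$ contains an admissible pair $(P,E)$ with
\[
|P|=\ell(r-1),\qquad |E|=k,\qquad 2\eta(P)\leq(\ell+2)r .
\]
\end{lemma}
\begin{proof}
Choose a subgroup $A$ of order $r^3$. Only its additive structure is involved in the statement, so we may identify it with $\GF(r)^3$. Let $\tr$ be the absolute trace of $\GF(r)$. Choose $X\subseteq\GF(r)$ of size $\ell$ and put
\[
P=\{(u,su,s^2u): s\in X,\ u\in\GF(r)\setminus\{0\}\}.
\]
Let $E$ consist of $k$ of the $r/2$ vectors $(0,0,z)$ with $\tr(z)=1$.

The last coordinate of a sum of three elements of $E$ has trace $1$, which proves (i). The first two coordinates of an element of $P$ determine $u$ and $s$, and they are unchanged when an element of $E$ is added. This proves (ii), and also that $|P|=\ell(r-1)$.

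A hyperplane of $A$ has an equation $\tr(\alpha\xi_1+\beta\xi_2+\gamma\xi_3)=\epsilon$, with $(\alpha,\beta,\gamma)\neq(0,0,0)$ and $\epsilon\in\GF(2)$. It contains $(u,su,s^2u)$ if and only if
\[
\tr\big((\alpha+\beta s+\gamma s^2)u\big)=\epsilon .
\]
If $\alpha+\beta s+\gamma s^2\neq0$, at most $r/2$ values of $u$ qualify. There are at most two other values of $s$, and each of them allows fewer than $r$ values of $u$. Hence $\eta(P)\leq\ell r/2+r$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For all integers $t\geq1$ and $n\geq2^{40}t^{7/2}$,
\[
(1-31\,t^{-1/4})\,\tfrac12\sqrt{t}\,n^{3/2}\ \leq\ \ex(n,\{K_3,K_{2,t+1}\})\ \leq\ \tfrac12\sqrt{t}\,n^{3/2}+\tfrac n4 .
\]
\end{theorem}
\begin{proof}
The upper bound follows from (\ref{kst}). Put $\tau=t^{1/4}$. We may assume that $\tau>31$, since otherwise the lower bound is trivial.

First we choose the two fields. Let $q$ be the largest power of $4$ with $q^2\leq n/\tau^2$, and put $M=n/q^2$. Let $r$ be the least power of $2$ with $r\geq4\tau$. Then
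\[
\tau^2\leq M<16\tau^2,\qquad 4\tau\leq r<8\tau\leq\frac{8M}{\tau}.
\]
Since $n\geq2^{40}\tau^{14}$, we have $q^2>n/(16\tau^2)\geq(8\tau)^{12}>r^{12}$. Thus $r^3<\sqrt q$.

Next we choose the size of $P$. Let $\ell=\lfloor M/r\rfloor$ and $m=\ell(r-1)$. From $\tau/8<M/r<4\tau$ we get $1\leq\ell\leq r$. Moreover $\ell\leq M/\tau$, and so
\begin{equation}\label{sizeP}
M\geq m\geq M-r-\ell\geq M\Big(1-\frac9\tau\Big).
\end{equation}

Finally we choose the size of $E$. Let $k$ be the largest integer with $k^2(\ell+2)r\leq t$. We have
\[
M<(\ell+2)r\leq M+2r\leq M\Big(1+\frac{16}\tau\Big).
\]
The first inequality gives $k\leq\sqrt{t/M}\leq\tau<r/2$. The others, together with $(1+16/\tau)^{-1/2}\geq1-8/\tau$ and $\sqrt{t/M}>\tau/4$, give
\begin{equation}\label{sizeE}
k\geq\sqrt{\frac tM}\Big(1-\frac8\tau\Big)-1\geq\sqrt{\frac tM}\Big(1-\frac{12}\tau\Big).
\end{equation}
In particular $k\geq1$.

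Lemma \ref{pair} now provides an admissible pair $(P,E)$ with $|P|=m$ and $|E|=k$. The graph $\Gamma(P,E)$ has $mq^2\leq n$ vertices. It has no triangle by Lemma \ref{triangle}. By Lemma \ref{codegree}, two of its vertices have at most $k^2(\ell+2)r\leq t$ common neighbours, so it is $K_{2,t+1}$-free.

By Lemma \ref{degree} all degrees are at least $(km-1)q$. Using (\ref{sizeP}), (\ref{sizeE}) and $\sqrt{tM}\geq\tau$, we find
\[
km-1\geq\sqrt{tM}\Big(1-\frac{21}\tau\Big)-1\geq\sqrt{tM}\Big(1-\frac{22}\tau\Big).
\]
The number of edges is therefore at least
\[
\tfrac12\,mq^2(km-1)q\ \geq\ \tfrac12\sqrt t\,M^{3/2}q^3\Big(1-\frac{31}\tau\Big)\ =\ \tfrac12\sqrt t\,n^{3/2}\Big(1-\frac{31}\tau\Big).
\]
Adding $n-mq^2$ isolated vertices completes the proof.
\end{proof}

\begin{corollary}
We have $\lim_{t\to\infty}\cinf(t)=\lim_{t\to\infty}\csup(t)=1$. Moreover, if $t=t(n)$ tends to infinity, however slowly, and $t=o(n^{2/7})$, then
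\[
\ex(n,\{K_3,K_{2,t+1}\})\sim\ex(n,K_{2,t+1})\sim\tfrac12\sqrt t\,n^{3/2}.
\]
\end{corollary}
\begin{proof}
Both statements follow from Theorem \ref{main} and (\ref{kst}).
\end{proof}

\begin{remark}
The method cannot reach $t=1$. Suppose that $(x,a)$ has two neighbours $(x+u,b)$ and $(x+u',b)$ with $u\neq u'$. Because the characteristic is $2$, both are also adjacent to $(x+u+u',a)$, and the four vertices form a $4$-cycle. We do not know whether $\csup(t)<1$ holds for any $t$.
\end{remark}

\section{Graphs from small planes}

We end with the smallest Denniston graphs that have more edges than every bipartite $K_{2,t+1}$-free graph of the same order. For the comparison, consider such a bipartite graph, with $g$ edges and classes of sizes $n_1$ and $n_2$, where $n_1+n_2=n$. Counting paths of length two from either side gives
\[
g^2\leq gn_2+tn_1^2n_2,\qquad g^2\leq gn_1+tn_1n_2^2 .
\]
Adding these we obtain $2g^2\leq gn+tn^3/4$. Hence the average degree is at most $\sqrt{tn/2}+1$.

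Take $q=16$, $A=\GF(4)$ and $e=1$. Then $\K$ is a maximal arc of degree $4$ in $\PG(2,16)$, consisting of three conics and their nucleus, and it has $52$ points. The graph has the $1024$ vertices $(x,a)\in\GF(16)^2\times\GF(4)$, with
\[
(x,a)\sim(y,b)\quad\Longleftrightarrow\quad N(x+y)=a+b+1 .
\]
For $v\neq0$, the common neighbours of $(0,0)$ and $(v,a)$ correspond to the points $w$ of $\K$ on the line $B(w,v)=N(v)+a$. If the two vertices are adjacent, then $v\in\K$ and this line is $B(w,v)=1$, which is external to $\K$.

The table gives this graph and the next two with $A=\GF(\sqrt q)$. The last two columns are upper bounds, rounded up, for the average degree of a $K_{2,t+1}$-free graph on the same number of vertices.
\[
\begin{tabular}{lrrrrr}
plane & $t$ & $n$ & degree & bipartite graphs & all graphs\\
\hline
$\PG(2,16)$ & $4$ & $2^{10}$ & $52$ & $47$ & $65$\\
$\PG(2,64)$ & $8$ & $2^{15}$ & $456$ & $364$ & $513$\\
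$\PG(2,256)$ & $16$ & $2^{20}$ & $3856$ & $2898$ & $4097$
\end{tabular}
\]

\end{document}
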